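\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Dz}{\mathbb{D}_0}
\newcommand{\Le}{\Lambda_{\mathrm{end}}}

\begin{document}

\title{Rigidity of String Charge Lattices and 6D SCFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The strings on the tensor branch of a 6D superconformal field theory (SCFT) span an integral lattice, whose automorphisms act on the Green-Schwarz couplings, the moduli space and the defect group. We prove a closed formula for this automorphism group, valid for every configuration of curves that contracts to a rational surface singularity. The key fact is that the lattice alone determines the canonical class of the minimal resolution up to sign. It follows that the lattice determines the endpoint configuration, and that only products of reflections in vectors of norm one and two act trivially on the defect group. We then compute the group for all known SCFTs in the frozen phase of F-theory, where the formula can fail. As applications, we determine exactly when the images of the tensor branch cover $\R^T$, correcting an earlier criterion, and we list the known connected theories with more than one polarization. The list includes an infinite family in which a symmetry of the quiver exchanges two complementary $\Z_4$ polarizations.
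\end{abstract}

\tableofcontents

\newpage

\section{Introduction}

Much of what can be computed in a six-dimensional superconformal field theory (SCFT) is read off from its tensor branch. There the charges of the BPS strings span a lattice $\Lambda$ with a positive definite Dirac pairing. For the $\mathcal{N}=(2,0)$ theories $\Lambda$ is an ADE root lattice, and three classical facts make it a powerful invariant. The lattice determines the Dynkin diagram. Its automorphisms are products of Weyl transformations and symmetries of the diagram. Finally, the Weyl group is exactly the subgroup acting trivially on the defect group $\cD=\Lambda^*/\Lambda$.

The $\mathcal{N}=(1,0)$ theories supply many more lattices. Those of the ordinary, or unfrozen, phase of F-theory were classified in \cite{HMV,HMRV}. Further theories, allowed by anomaly cancellation \cite{Bh15}, arise in the frozen phase \cite{BMTT}. They are listed in \cite{Bh19}, where the combined list is conjectured to be complete. We call the members of this combined list the known SCFTs.

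Apruzzi, Heckman and Rudelius \cite{AHR} identified $\Aut(\Lambda)$ as the group of ambiguities in the Green-Schwarz couplings and computed it in the unfrozen phase. If $Q$ blowdowns of $-1$ curves lead to an endpoint with lattice $\Le$, their answer is
\begin{equation}
\Aut(\Lambda)=\Aut(\Le)\times W(B_Q), \label{product}
\end{equation}
where $W(B_Q)$ is the group of signed permutations of $Q$ objects. They obtained the first factor from the list of endpoints, by identifying the symmetries visible in each configuration and checking the result with \texttt{MAGMA}. These groups have since become the input for constructing non-invertible duality defects in six dimensions \cite{LYZ,ASW}. For that purpose one also needs their action on $\cD$ \cite{DHPR,BSN} and on its polarizations \cite{GHP}.

Here we show that all three classical facts extend to \emph{every} connected configuration of curves which contracts to a rational surface singularity. This class contains all unfrozen SCFT bases, as well as trees with arbitrarily many branch points, and the proof uses no classification of bases. Let $\cW$ be generated by the reflections in the $-2$ curves of the endpoint, and let $\cO$ be the symmetry group of the endpoint diagram. We prove that
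\begin{equation}
\Aut(\Le)=
\begin{cases}
\cO\ltimes\cW & \text{if all curves of the endpoint are $-2$ curves,}\\
(\cO\ltimes\cW)\times\{\pm1\} & \text{otherwise.}
\end{cases}\label{main}
\end{equation}
We also prove that $\Lambda$, given with no preferred basis, determines the endpoint diagram, and that
\begin{equation}
\ker\big(\Aut(\Lambda)\to\Aut(\cD)\big)=\cW\times W(B_Q). \label{kernel}
\end{equation}
On the endpoints of \cite{HMV}, equation (\ref{main}) reproduces the groups of \cite{AHR}. The new ingredient is a characterization of the canonical class, or equivalently of the gravitational Green-Schwarz coupling. Up to sign, it is the longest vector of a convex body which is built from $\Le$ alone.

Most frozen theories are not rational configurations, and for them both the formula and the reconstruction of the diagram can fail. We compute their groups separately, with the result shown in table \ref{tab:frozen}. This completes the determination of $\Aut(\Lambda)$ for the known SCFTs.

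We give two applications. The first concerns a theory with $T$ tensor multiplets and the images of its cone of positive tensions. It was argued in \cite{AHR} that these tessellate $\R^T$ whenever the endpoint is empty or consists of $-2$ curves. This turns out to be incorrect, and it already fails for $(E_6,E_6)$ conformal matter. We prove that the connected configurations without a forbidden zone are exactly
\begin{equation}
\text{a single node},\qquad \text{ADE diagrams of $-2$ curves},\qquad 1,2,\dots,2,\qquad 4\|2,\dots,2, \label{tesslist}
\end{equation}
where $\|$ denotes a Dirac pairing of $-2$. The second application is a list of the known connected theories with more than one polarization. Besides theories with $\cD=\Z_2\times\Z_2$, it contains one family with $\cD=\Z_4\times\Z_4$. To our knowledge, the duality defects previously found in connected 6D theories all involve gauging a $\Z_2$ two-form symmetry. This family provides the data for a $\Z_4$ defect.

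The closest mathematical results we know of treat special shapes of diagram. A linear chain is determined by its lattice \cite{Gerstein,GreeneLens}, and there are related results for forked chains \cite{Prism} and for the cut and flow lattices of graphs \cite{GreeneMut}. For a general positive definite tree, it was shown only recently that at least one node must give an irreducible vector of the lattice \cite{GIM}. From singularity theory we borrow Artin's numerical criterion for rationality \cite{Artin}.

We proceed as follows. Section \ref{sec:AUTO} contains the general results and the computation for frozen theories. Section \ref{sec:TENSOR} treats the tensor branch and section \ref{sec:POL} treats polarizations. We close in section \ref{sec:CONC} with some open questions. Four sporadic lattices are worked out in Appendix \ref{app}.

\section{Lattice Automorphisms \label{sec:AUTO}}

By a configuration we mean a lattice $\Lambda$ with a basis $E_1,\dots,E_T$ whose pairing
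\begin{equation}
E_i\cdot E_j=A_{ij},\qquad n_i\equiv A_{ii},
\end{equation}
is integral and positive definite, with $A_{ij}\le0$ for $i\neq j$. In the unfrozen phase $E_i$ is a curve of self-intersection $-n_i$, and $A$ is minus the intersection form. The diagram $\Gamma$ has nodes labelled by the $n_i$, joined whenever $A_{ij}\neq0$. We assume $\Gamma$ is connected unless we say otherwise. The norm of $x$ is $x\cdot x$, and $\Aut(\Lambda)$ is the group of isometries of $\Lambda$. A class $x=\sum x^iE_i\in\Lambda$ is effective if it is non-zero and all $x^i\ge0$.

Let $\omega^i$ be the dual basis of $\Lambda^*\subset\Lambda\otimes\R$. We will repeatedly use the standard fact that
\begin{equation}
\omega^i\cdot\omega^j=(A^{-1})^{ij}>0\quad\text{for all } i,j. \label{pos}
\end{equation}
To see this, write $A=c(1-P)$ with $c$ larger than every eigenvalue of $A$. Then $P$ has non-negative entries, the series $A^{-1}=c^{-1}\sum_r P^r$ converges, and connectedness makes each entry positive.

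We first reduce the problem to endpoints and prove equation (\ref{main}). We then determine the action on the defect group, and finally turn to the frozen phase.

\subsection{Rational Configurations}

Define the canonical class $K\in\Lambda^*$ and a function $\chi$ by
\begin{equation}
K\cdot E_i=n_i-2,\qquad \chi(x)=\tfrac12\,(x\cdot x-K\cdot x).
\end{equation}
In an unfrozen theory, $K\cdot E_i$ is the coefficient of $p_1/4$ in the Green-Schwarz coupling of the $i$th tensor multiplet \cite{AHR}. We have
\begin{equation}
\chi(E_i)=1,\qquad \chi(x+y)=\chi(x)+\chi(y)+x\cdot y, \label{add}
\end{equation}
so $\chi$ is integral on $\Lambda$. We call the configuration \emph{rational} if
\begin{equation}
\chi(x)\ge1\quad\text{for every effective } x. \label{rational}
\end{equation}
Since $1-\chi(x)$ is the arithmetic genus of $x$, this is Artin's criterion for the curves to contract to a rational singularity \cite{Artin}. Every unfrozen SCFT base resolves a quotient of $\mathbb{C}^2$ by a finite subgroup of $U(2)$ \cite{HMV}, and quotient singularities are rational \cite{Brieskorn}. There are many other examples, such as any tree in which $n_i$ is at least two and at least the number of neighbors of the $i$th node \cite{Laufer}.

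Applying (\ref{rational}) to $E_i+E_j$ gives $A_{ij}\in\{0,-1\}$ for $i\ne j$. The sum of the curves in a shortest loop would have $\chi=0$, so $\Gamma$ is a tree.

Suppose that $n_i=1$. Then $\Lambda=\Z E_i\oplus E_i^\perp$, and the classes $E_j'=E_j-A_{ij}E_i$ with $j\neq i$ form a basis of $E_i^\perp$. They are effective and satisfy
\begin{equation}
E_j'\cdot E_l'=A_{jl}-A_{ij}A_{il},\qquad K\cdot E_j'=E_j'\cdot E_j'-2 .
\end{equation}
They therefore form a connected rational configuration, the blowdown of $E_i$. After some number $Q$ of blowdowns we reach an endpoint, possibly empty, in which all labels are at least two:
\begin{equation}
\Lambda=\Le\oplus\Z^Q,\qquad K=K_{\mathrm{end}}-\sum_{a=1}^Qe_a. \label{split}
\end{equation}
Here the $e_a$ are effective classes which form an orthonormal basis of $\Z^Q$.

\subsection{Endpoints \label{ssec:END}}

Consider two connected rational configurations with all $n_i\ge2$, and denote their lattices by $\Lambda$ and $\Lambda'$. We claim that \emph{every isometry $\phi:\Lambda\to\Lambda'$ has the form}
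\begin{equation}
\phi=\pm\, w\circ\pi, \label{torelli}
\end{equation}
\emph{where $w\in\cW'$ and $\pi$ is induced by an isomorphism of the labelled diagrams.} We prove this in four steps, which recover from the lattice first $\pm K$, then the roots, and then the curves.

\medskip\noindent\textbf{Step 1: An inequality for all charges.}
Write a non-zero $x\in\Lambda$ as $x_+-x_-$, where $x_\pm$ are effective or zero and have no curve in common. Then $x_+\cdot x_-\le0$, and $K\cdot x_-\ge0$ because all $n_i\geq 2$. Using (\ref{add}) and $\chi(-y)=\chi(y)+K\cdot y$, we find
\begin{equation}
\chi(x)=\chi(x_+)+\chi(x_-)+K\cdot x_--x_+\cdot x_- .
\end{equation}
All four terms are non-negative, and each non-zero $x_\pm$ contributes at least one. Hence $\chi(x)\ge1$, and moreover
\begin{equation}
\chi(x)=1\quad\Longrightarrow\quad x \text{ is effective, or else $-x$ is effective and } K\cdot x=0. \label{equality}
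\end{equation}
Applying the bound to both $x$ and $-x$ gives
\begin{equation}
|K\cdot x|\le x\cdot x-2\quad\text{for all non-zero } x\in\Lambda. \label{ineq}
\end{equation}

\medskip\noindent\textbf{Step 2: The canonical class.}
Introduce the convex body
\begin{equation}
\mathcal{P}(\Lambda)=\{v\in\Lambda\otimes\R\;:\;|v\cdot x|\le x\cdot x-2\ \text{ for all non-zero } x\in\Lambda\}.
\end{equation}
Its definition makes no reference to a basis, and by (\ref{ineq}) it contains $\pm K$. For $v\in\mathcal{P}(\Lambda)$, set $v_i=v\cdot E_i$ and $K_i=n_i-2$. The choice $x=E_i$ shows that $|v_i|\le K_i$. By (\ref{pos}), every term in the sum
\begin{equation}
K\cdot K-v\cdot v=\sum_{i,j}(A^{-1})^{ij}\,(K_iK_j-v_iv_j)
\end{equation}
is non-negative. The sum vanishes only if $v_iv_j=K_iK_j$ for all $i$ and $j$, that is, only if $v=\pm K$. Thus \emph{the longest vectors of $\mathcal{P}(\Lambda)$ are exactly $\pm K$}. It follows that $\phi K=\pm K'$. Replacing $\phi$ by $-\phi$ if necessary, we may assume $\phi K=K'$.

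\medskip\noindent\textbf{Step 3: The roots.}
Let $R$ be the set of vectors of norm two in $\Lambda$. For $x\in R$, the inequality (\ref{ineq}) gives $K\cdot x=0$, so $\chi(x)=1$. By (\ref{equality}), one of $\pm x$ is effective, and $K\cdot x=0$ then forces $x$ to be supported on the $-2$ curves. These curves are the simple roots of a sum of ADE root lattices. So $R$ is a root system, possibly empty, with Weyl group $\cW$, and its effective elements form a system $R_+$ of positive roots.

Now $\phi(R_+)$ is a system of positive roots for $R'$. The Weyl group acts simply transitively on such systems, and it fixes $K'$. Composing $\phi$ with an element of $\cW'$, we may therefore also assume $\phi(R_+)=R_+'$.

\medskip\noindent\textbf{Step 4: The curves.}
The isometry now maps the set
\begin{equation}
S=R_+\cup\{x\in\Lambda\;:\;\chi(x)=1,\ K\cdot x>0\}
\end{equation}
onto its counterpart $S'$. Each $E_i$ belongs to $S$, and by (\ref{equality}) each element of $S$ is effective. The $E_i$ are therefore precisely those elements of $S$ which are not a sum of two or more elements of $S$. So $\phi$ maps curves to curves, and (\ref{torelli}) is proved.

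\medskip

Taking $\Lambda'=\Lambda$, the argument shows that the stabilizer of $K$ is $\cW\,\cO$. The subgroup $\cW$ is normal, since it is generated by the reflections in all vectors of norm two. It meets $\cO$ trivially, since $\cO$ preserves $R_+$. The central element $-1$ fixes $K$ only when $K=0$, that is, when all $n_i=2$. This establishes equation (\ref{main}).

Let us now restore the blowups. By (\ref{ineq}), $\Le$ has no vector of norm one. The unit vectors of $\Le\oplus\Z^Q$ are thus the $\pm e_a$, and the splitting (\ref{split}) is intrinsic. This gives equation (\ref{product}). It also shows that \emph{two connected rational configurations have isometric lattices if and only if they have the same endpoint diagram and the same $Q$.} Finally, the orbit of the gravitational coupling $K$ has $2^{Q+1}$ elements if $K_{\mathrm{end}}\ne0$, and $2^Q$ elements otherwise.

Disconnected configurations require no further work. The lattice of a connected endpoint is indecomposable: if $E_i=x+y$ with $x$ and $y$ non-zero and orthogonal, then Step 1 gives $\chi(E_i)\ge2$. So each curve lies in one summand of any orthogonal splitting, and adjacent curves lie in the same summand. By Eichler's theorem, a positive definite lattice splits uniquely into indecomposable sublattices \cite{MH}. An endpoint component $\Gamma$ occurring $r$ times therefore contributes the factor $S_r\ltimes\Aut(\Lambda_\Gamma)^r$.

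\medskip\noindent\textbf{Examples}

For the chain $3,2,2,2,2,3$ we obtain $(\Z_2\ltimes S_5)\times\Z_2$, in agreement with \cite{AHR}. For a $-n$ curve meeting $r$ disjoint $-2$ curves, with $n\ge r\ge3$, we obtain $(S_r\ltimes\Z_2^r)\times\Z_2$. The case $n=r=3$ is an SCFT endpoint, while for $r\ge4$ the singularity is not a quotient.

\subsection{Action on the Defect Group}

We next prove equation (\ref{kernel}). The summand $\Z^Q$ does not contribute to $\cD$, so we may again take all $n_i\ge2$. A reflection $y\mapsto y-(y\cdot E_i)E_i$ in a $-2$ curve acts trivially on $\Lambda^*/\Lambda$. It remains to show that any automorphism $\sigma$ which acts trivially on $\cD$ lies in $\cW$.

Setting $x=K$ in (\ref{ineq}) recovers the familiar fact that, for a rational endpoint,
\begin{equation}
K\in\Lambda\quad\Longrightarrow\quad K=0. \label{goren}
\end{equation}
Suppose that $\sigma K=-K$. For any $y\in\Lambda^*$ we have $\sigma y=y+x$ with $x\in\Lambda$, and therefore
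\begin{equation}
K\cdot y=\chi(\sigma y)-\chi(y)=\chi(x)+x\cdot y\in\Z .
\end{equation}
Hence $K\in\Lambda$ and $K=0$. So $\sigma$ fixes $K$ in all cases, and after multiplying by an element of $\cW$ we may take $\sigma\in\cO$. Assume $\sigma\neq1$. A symmetry of a finite tree either fixes a node or exchanges the ends of an edge, and we exclude each possibility in turn.

In the first case, some fixed node $c$ has a neighbor which is moved. Let $B$ be the component of $\Gamma\setminus\{c\}$ containing this neighbor, so that $\sigma B$ is a different component. For $i\in B$, let $y^i$ be the combination of the curves of $B$ whose coefficients form the $i$th column of $A_B^{-1}$. Then
\begin{equation}
\omega^i-\sigma\omega^i=y^i-\sigma y^i. \label{branch}
\end{equation}
Indeed, both sides pair to $1$ with $E_i$, to $-1$ with $\sigma E_i$, and to zero with every other curve. For $E_c$ this holds because $\sigma E_c=E_c$. The left side lies in $\Lambda$ by assumption, so $A_B^{-1}$ is integral and the lattice of $B$ is unimodular. Since $B$ is itself a rational endpoint, (\ref{goren}) shows that it consists of $-2$ curves. It is therefore the $E_8$ diagram. The highest root $\theta$ of $E_8$ has all coefficients at least two, and so
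\begin{equation}
\chi(\theta+E_c)=2+\theta\cdot E_c\le0,
\end{equation}
contradicting (\ref{rational}).

In the second case, removing the edge leaves two components $B$ and $\sigma B$. Let $b\in B$ be the end of the edge, and let $\widehat B$ be obtained from $B$ by raising $n_b$ by one. This adds $x^b(x^b-1)/2\geq 0$ to $\chi(x)$, so $\widehat B$ is again a rational endpoint. Equation (\ref{branch}) now holds with $y^i$ defined by the inverse of $A_{\widehat B}$, because the pairing of $-\sigma y^i$ with $E_b$ supplies exactly the extra diagonal term. So $\widehat B$ is unimodular. It has a label $n_b+1\ge3$, contradicting (\ref{goren}). This completes the proof.

Note that our $\cW$ can be smaller than the group $\cW_{\mathrm{end}}$ of \cite{AHR}, which also contains an element reversing $K$. When $K\neq0$, every such element acts non-trivially on the defect group.

\subsection{Frozen Theories \label{ssec:FROZEN}}

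The SCFTs which require the frozen phase are listed in section 2.3 of \cite{Bh19}. As in \cite{BSN}, we take $\Lambda$ to be spanned by the BPS strings of the nodes, with the pairing fixed by anomaly cancellation. An $\mathfrak{so}$ node has label 4, an $\mathfrak{sp}$ node has label 1, and an $\mathfrak{su}$ node has label 2, or 1 if it carries a symmetric tensor. A link between $\mathfrak{so}$ and $\mathfrak{su}$ has $A_{ij}=-2$ and is written $\|$. All other links have $A_{ij}=-1$. Table \ref{tab:frozen} lists the resulting pairings and our results for them, which we now derive.

\begin{table}[t]
\centering\footnotesize
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|l|l|l|l|l|}\hline
Type & Pairing & $\Lambda$ & $\Aut(\Lambda)$ & $\cD$\\\hline
$\mathsf{Sym}_T$ & $1,2,\dots,2$ & $\Z^T$ & $W(B_T)$ & $0$\\\hline
$\mathsf{C}_T$, $T\ge2$, $T\ne4$ & $4\|2,\dots,2$ & $D_T$ & $W(B_T)$ & $\Z_4$ or $\Z_2^2$\\
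$\mathsf{C}_4$ & $4\|2,2,2$ & $D_4$ & $W(F_4)$ & $\Z_2^2$\\\hline
$\mathsf{B}_T$, $T\ge3$ & $2\|4,1,4,1,\dots$ & $\Z^{2m}\oplus A_1^{\oplus s}$ & $W(B_{2m})\times W(B_s)$ & $\Z_2$ or $\Z_2^2$\\\hline
$\mathsf{D}_T$, $T\ge5$ & $4,\overset{4}{1},4,1,\dots$ & $\Z^m\oplus M_{m,s}$ & $W(B_m)^2\times W(B_s)$ & $\Z_8$ or $\Z_4^2$\\
$\mathsf{D}_4$ & $4,\overset{4}{1},4$ & $\Z\oplus M_{1,2}$ & $\Z_2\times W(B_3)$ & $\Z_4^2$\\\hline
$\mathsf{F}_4$ & $2,2\|4,1$ & $\Z^4$ & $W(B_4)$ & $0$\\
$\mathsf{E}_6$ & $1,4,\overset{4}{1},4,1$ & $\Z^4\oplus A_2$ & $W(B_4)\times S_3\times\Z_2$ & $\Z_3$\\
$\mathsf{E}_7$ & $1,4,\overset{4}{1},4,1,4$ & $\Z^4\oplus A_3$ & $W(B_4)\times S_4\times\Z_2$ & $\Z_4$\\
$\mathsf{E}_8$ & $1,4,\overset{4}{1},4,1,4,1$ & $\Z^8$ & $W(B_8)$ & $0$\\\hline
\end{tabular}
\caption{The frozen SCFTs. We write $T=2m+s$ with $s\in\{1,2\}$. In the third column $A_N$ and $D_N$ are root lattices, and $M_{m,s}$ is defined in (\ref{Mdef}). Where two defect groups appear, the first is for odd $T$ and the second for even $T$.}
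\label{tab:frozen}
\end{table}

The pairing of $\mathsf{Sym}_T$ blows down to nothing, so $\Lambda=\Z^T$. For $\mathsf{C}_T$, take an orthonormal basis $\epsilon_i$ and represent the nodes by $2\epsilon_1$ and the $\epsilon_{i+1}-\epsilon_i$. These span the root lattice $D_T$. Its automorphism group is $W(B_T)$, except that triality enlarges it to $W(F_4)$ at $T=4$ \cite{CS}.

We treat $\mathsf{B}_T$ and $\mathsf{D}_T$ together. Let $f_1,\dots,f_T$ be orthogonal vectors of norm two. The chain $4,1,4,\dots$ of length $T-1$ is represented by
\begin{equation}
f_2-f_1,\qquad\tfrac12(f_3-f_2),\qquad f_4-f_3,\qquad\tfrac12(f_5-f_4),\qquad\dots
\end{equation}
The remaining node is $f_1$ for $\mathsf{B}_T$ and $f_2+f_1$ for $\mathsf{D}_T$. Pass to the orthogonal basis
\begin{equation}
u_j=\tfrac12(f_{2j+1}-f_{2j}),\qquad v_j=\tfrac12(f_{2j+1}+f_{2j}),\qquad w_1=f_1,\qquad w_2=f_T,
\end{equation}
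where $j=1,\dots,m$ and $w_2$ is present only if $s=2$. The $u_j$ and $v_j$ have norm one, and the $w_a$ have norm two.

The $u_j$ are the $\mathfrak{sp}$ nodes, and they span an orthogonal summand $\Z^m$. Modulo the $u_j$, the other nodes of the chain are the differences of consecutive terms in the sequence $w_1,v_1,\dots,v_m,w_2$. For $\mathsf{B}_T$ the remaining node is $w_1$, so the complement of the $u_j$ is the whole lattice
\begin{equation}
N=\bigoplus_j\Z v_j\oplus\bigoplus_a\Z w_a\simeq\Z^m\oplus A_1^{\oplus s}.
\end{equation}
This gives the entry for $\mathsf{B}_T$. For $\mathsf{D}_T$ the remaining node is $v_1+w_1$, and the complement is
\begin{equation}
M_{m,s}=\Big\{\sum_j b_jv_j+\sum_a c_aw_a\in N\;:\;\sum_j b_j+\sum_a c_a\text{ is even}\Big\}. \label{Mdef}
\end{equation}
This lattice has no unit vectors, so $\Aut(\Lambda)=W(B_m)\times\Aut(M_{m,s})$.

For $m\ge2$, the vectors of norm two in $M_{m,s}$ are the $\pm v_i\pm v_j$ with $i\neq j$, and they span the same real subspace as the $v_j$. An automorphism preserves this subspace and its orthogonal complement. It therefore preserves the projections of $M_{m,s}$ to the two subspaces, which are $\Z^m$ and $A_1^{\oplus s}$. Conversely, signed permutations of the $v_j$ and of the $w_a$ respect the parity condition. Hence $\Aut(M_{m,s})=W(B_m)\times W(B_s)$.

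For $T=4$ there is an enhancement. In the orthonormal basis $v_1,\frac12(w_1\pm w_2)$, the lattice $M_{1,2}$ consists of the integer triples whose entries all have the same parity. This is the body-centered cubic lattice. Its vectors of norm four are the $(\pm2,0,0)$ and their permutations, so its automorphism group is $W(B_3)$.

To find the defect group of $\mathsf{D}_T$, set
\begin{equation}
g=\tfrac12\sum_jv_j+\tfrac14\sum_aw_a. \label{gdef}
\end{equation}
The parity condition reads $g\cdot x\in\Z$. Therefore $M_{m,s}^*=N^*\cup(g+N^*)$ and $|\cD|=2^{s+2}$. All the $v_j$ and $w_a$ represent a single class $z\in\cD$ of order two. For $s=1$ we have $4g=z$ in $\cD$, so $\cD=\Z_8$. For $s=2$ we have $4g=0$, while $2g$ is neither $0$ nor $z$, since the vector $2g$ is not in $N$. The classes $g$ and $w_1/2$ thus generate subgroups of order four with trivial intersection, and $\cD=\Z_4\times\Z_4$. The last four rows of the table are derived in Appendix \ref{app}.

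\medskip\noindent\textbf{Examples}

Two of these theories show that rationality cannot be dropped in section \ref{ssec:END}. Blowing down the $\mathfrak{sp}$ node of $\mathsf{D}_4$ leaves a triangle with labels $3,3,3$. Equation (\ref{main}) would predict a group of order 12, whereas $W(B_3)$ has order 48. Blowing down the $\mathfrak{sp}$ nodes of $\mathsf{D}_5$ leaves a triangle with labels $3,3,2$. Its lattice $M_{2,1}$ also has the basis $v_1-v_2,\ w_1-v_1,\ v_1+v_2$, whose diagram is the chain $2,3,2$.

\section{Tensor Branch Moduli Space \label{sec:TENSOR}}

The scalars of the tensor multiplets form a vector $t\in\Lambda\otimes\R=\R^T$. The string tensions are non-negative in the cone
\begin{equation}
\Dz=\{t\;:\;t\cdot E_i\ge0\text{ for all }i\}=\sum_i\R_{\ge0}\,\omega^i .
\end{equation}
Following \cite{AHR}, we define the forbidden zone as the complement of the union of all $\sigma\Dz$ with $\sigma\in\Aut(\Lambda)$. It is an open set. We show in this section that \emph{a connected configuration which is rational, or which appears in table \ref{tab:frozen}, has an empty forbidden zone if and only if it appears in (\ref{tesslist}).}

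\subsection{Tessellations}

For each configuration in (\ref{tesslist}), the numbers $2A_{ij}/A_{ii}$ are integers. The reflection in every $E_i$ is then an automorphism of $\Lambda$, and the $E_i$ are the simple roots of a finite root system. The cone $\Dz$ is a Weyl chamber of this system, so its images under the reflection group tessellate $\R^T$.

In \cite{AHR} this conclusion was carried over to every configuration whose lattice is isometric to one that admits a tessellation. An isometry does identify the two automorphism groups. It need not identify the two cones, however, because $\Dz$ depends on the basis $E_i$. The positions of the blowups therefore matter for this question.

\subsection{Forbidden Zones}

For the converse, observe that by (\ref{pos}) any two non-zero vectors of $\Dz$ have strictly positive pairing. Suppose that $\Aut(\Lambda)$ preserves a proper non-zero subspace $V\subset\R^T$. Then it also preserves $V^\perp$, and $\Dz$ meets at least one of these two subspaces only at the origin. The same is true of every image of $\Dz$, so there is a forbidden zone.

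Consider first a rational configuration. If $Q>0$ and the endpoint is not empty, we can take $V=\Le\otimes\R$. If $Q=0$, $K\ne0$ and $T\ge2$, Step 2 allows us to take $V=\R K$. The remaining cases with $Q=0$ are the single nodes and the ADE diagrams.

This leaves the empty endpoint, for which $\Lambda=\Z^T$ and $-K=e_1+\dots+e_T$. The orbit of $-K$ consists of the vectors $\pm e_1\pm\dots\pm e_T$. Since the $e_a$ are effective, $t\cdot e_a\ge0$ on $\Dz$, so the only member of this orbit which can lie in $\Dz$ is $-K$ itself. Now $-K\cdot E_i=2-n_i$, and we conclude that
\begin{equation}
-K\text{ lies in the forbidden zone unless all } n_i\le2 .
\end{equation}

Suppose then that all $n_i\le2$. We show by induction on $T$ that the configuration is $1,2,\dots,2$, the case $T=1$ being clear. Choose a $-1$ curve. The chains $1,1$ and $2,1,2$ are not positive definite, so this curve has exactly one neighbor, which is a $-2$ curve. Blowing down turns the neighbor into a $-1$ curve. By induction the result is the chain $1,2,\dots,2$, and the neighbor must be its first node. The original configuration thus has the same form.

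Consider next the frozen theories, among which $\mathsf{Sym}_T$ and $\mathsf{C}_T$ appear in (\ref{tesslist}). For $\mathsf{B}_T$, $\mathsf{D}_T$, $\mathsf{E}_6$ and $\mathsf{E}_7$, table \ref{tab:frozen} shows that the unit vectors span a proper non-zero subspace, which we take as $V$. For $\mathsf{F}_4$ and $\mathsf{E}_8$ we have $\Lambda=\Z^T$. If the forbidden zone were empty, $\Dz$ would contain a unit vector $u\in\Lambda$. Expanding $u=\sum_i(u\cdot E_i)\,\omega^i$, with non-negative integer coefficients, and using (\ref{pos}), we would get
\begin{equation}
1=u\cdot u\ge\min_i\,(A^{-1})^{ii}.
\end{equation}
By Appendix \ref{app}, this minimum is 2 for $\mathsf{F}_4$ and 3 for $\mathsf{E}_8$. This completes the proof.

For a rational endpoint with $K\neq0$, we can also give the allowed region in closed form. It is $C\cup(-C)$, where $C$ is the convex cone
\begin{equation}
C=\{t\;:\;t\cdot wE_j\ge0\text{ for all }w\in\cW\text{ and all $j$ with }n_j\ge3\}.
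\end{equation}
Indeed, each such $wE_j$ is effective by (\ref{equality}), so $C$ contains $\Dz$ and hence $\cW\Dz$. Conversely, any $t\in C$ can be moved by $\cW$ until it pairs non-negatively with all the $-2$ curves, and it then lies in $\Dz$. Since $\cO$ preserves $\Dz$, the claim follows from (\ref{main}).

\medskip\noindent\textbf{Example}

The tensor branch of $(E_6,E_6)$ conformal matter is $1,3,1$ \cite{CM}. Its curves are $e_1$, $e_2-e_1-e_3$ and $e_3$, so in the coordinates $x_a=t\cdot e_a$ we have
\begin{equation}
\Dz=\{x_1\ge0,\quad x_3\ge0,\quad x_2\ge x_1+x_3\}.
\end{equation}
A point is forbidden exactly when the $|x_a|$ satisfy all three strict triangle inequalities. On the unit sphere these points form eight equilateral triangles, with side $\pi/3$ and angle $\arccos(1/3)$. The forbidden fraction of all directions is therefore
\begin{equation}
\frac{6}{\pi}\arccos\frac13-2\approx0.35 .
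\end{equation}
The $(E_7,E_7)$ and $(E_8,E_8)$ theories also contain curves with $n_i\ge3$, and so have forbidden zones as well.

\section{Polarizations \label{sec:POL}}

The defect group carries a pairing valued in $\mathbb{Q}/\Z$. Following \cite{LYZ}, a polarization is a subgroup $L\subset\cD$ with $|L|^2=|\cD|$ on which this pairing vanishes. The duality defects of \cite{LYZ,ASW} combine an automorphism which moves $L$ with a gauging of two-form symmetry which moves it back. It is therefore useful to know when $L$ is not unique.

We claim that \emph{the known connected SCFTs with more than one polarization are exactly the following:}
\begin{equation}
\begin{tabular}{|l|c|c|}\hline
Theory & $\cD$ & Polarizations\\\hline
Unfrozen, with the Dynkin diagram $D_{4k}$ as endpoint & $\Z_2\times\Z_2$ & 3\\\hline
Frozen, of type $\mathsf{C}_{4k}$ & $\Z_2\times\Z_2$ & 3\\\hline
Frozen, of type $\mathsf{D}_{8k}$ & $\Z_4\times\Z_4$ & 5\\\hline
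\end{tabular}\label{pollist}
\end{equation}
The first row contains the $D_4$ theory studied in \cite{LYZ,ASW}.

\subsection{Counting Polarizations}

A cyclic group has at most one subgroup of each order, and hence at most one polarization. The E-type endpoints have cyclic defect groups. So do all chains, because the relations $E_i=n_i\omega^i-\omega^{i-1}-\omega^{i+1}$ show that $\omega^1$ generates $\cD$.

By \cite{HMV}, any other unfrozen endpoint is a D-type diagram with all labels equal to 2, except that the long leg, read outward starting from the trivalent node, may end in $3$, in $4$, or in $3,2$. Let $m_1,\dots,m_l$ be the labels along this leg. Eliminating the two short legs shows that $|\cD|$ is four times the determinant of the chain $m_1-1,m_2,\dots,m_l$. In the three exceptional cases this chain blows down to $2$, to $3$ and to $2,2$, respectively. Thus $|\cD|=8,12,12$, and there is no polarization.

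The root lattice $D_N$ accounts for the remaining endpoints and for $\mathsf{C}_N$. Its defect group is cyclic for odd $N$. For even $N$ it is $\Z_2\times\Z_2$, and the non-zero classes have norms $1$, $N/4$ and $N/4$. There are three polarizations if $4$ divides $N$, and one otherwise. For $\mathsf{B}_T$ with even $T$, the norms are $1$, $1/2$ and $1/2$, so there is one polarization.

The only other non-cyclic groups in table \ref{tab:frozen} belong to $\mathsf{D}_T$ with $T=2m+2$. A subgroup of order four in $\Z_4\times\Z_4$ is either $2\cD$ or cyclic. The subgroup $2\cD$ is always a polarization, while a cyclic subgroup is one precisely when its generator has integral norm.

The vector $\frac12(c_1w_1+c_2w_2)+\sum b_jv_j\in N^*$ has order four only if $c_1+c_2$ is odd, and its norm then lies in $\frac12+\Z$. The eight classes in $g+N^*$ all have order four. In each of them the $v_j$ have coefficients in $\frac12+\Z$, and the $w_a$ have coefficients which are odd multiples of $\frac14$. Their norm is therefore
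\begin{equation}
\frac m4+\frac18+\frac18=\frac T8\pmod 1 .
\end{equation}
So there are four cyclic polarizations if $8$ divides $T$, and none otherwise. This proves (\ref{pollist}).

\subsection{A $\Z_4$ Duality}

The diagram $\mathsf{D}_{8k}$ has a symmetry $\tau$ which exchanges the two $\mathfrak{so}$ nodes $f_2\pm f_1$. It reverses $w_1$ and fixes the other basis vectors. Let $L$ be the polarization generated by the class $g$ of (\ref{gdef}). We have
\begin{equation}
2g-2\tau g=w_1\notin\Lambda ,
\end{equation}
so $L$ and $\tau L$ contain different elements of order two. They intersect trivially, and hence
\begin{equation}
\cD=L\oplus\tau L,\qquad L\simeq\Z_4 . \label{Z4}
\end{equation}

One may wish to impose the stronger condition that a quadratic refinement of the pairing vanishes on $L$, as in \cite{GHP}. A natural choice is $\chi$ modulo integers, and (\ref{Z4}) can be arranged in that case too. Here $K\cdot v_j=1$, $K\cdot w_1=0$ and $K\cdot w_2=2$, which gives $\chi(g)=-k/2$ and $\chi(g-\frac12w_2)=(1-k)/2$. One of these is an integer, and we take the corresponding class as the generator of $L$. Since $\tau$ fixes $K$, the refinement also vanishes on $\tau L$.

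The gauge algebras can be chosen to respect $\tau$. An example with $T=8$ is
\begin{equation}
\mathfrak{so}(32)-\overset{\begin{array}{c}\mathfrak{so}(32)\\|\end{array}}{\mathfrak{sp}(24)}-\mathfrak{so}(48)-\mathfrak{sp}(16)-\mathfrak{so}(32)-\mathfrak{sp}(8)-\mathfrak{so}(16), \label{quiver}
\end{equation}
with a bifundamental half hypermultiplet on each link. Each $\mathfrak{so}(n)$ sees $n-8$ vectors and each $\mathfrak{sp}(n)$ sees $2n+8$ fundamentals, so the anomalies cancel without further matter.

Equation (\ref{Z4}) is the input required by the construction of \cite{LYZ}. Let us assume, as is done in \cite{ASW}, that a symmetry of the tensor branch quiver extends to the fixed point. Then the theory (\ref{quiver}) with polarization $L$ is self-dual under gauging its $\Z_4$ two-form symmetry, and has the associated Kramers-Wannier defect. By (\ref{pollist}), the family $\mathsf{D}_{8k}$ is the only known connected one in which a group larger than $\Z_2$ can play this role.

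\section{Conclusions \label{sec:CONC}}

We have shown that the string charge lattice of a rational configuration determines its endpoint and, up to signs, its gravitational Green-Schwarz coupling. This fixes the automorphism group and the subgroup which acts trivially on the defect group. Together with the frozen cases, it gives $\Aut(\Lambda)$ for every known 6D SCFT, along with exact criteria for forbidden zones and for multiple polarizations.

These are statements about lattices, and they do not decide which automorphisms are symmetries of the interacting theory. The question is particularly interesting for $\mathsf{C}_4$ and $\mathsf{D}_4$, where the group is larger than in the rest of the family. It would also be worthwhile to compute the fusion rules and anomalies of the $\Z_4$ defect.

Finally, \cite{AHR} proposed that forbidden zones signal strong coupling effects after compactification to two dimensions. We have found such zones in all connected theories outside the short list (\ref{tesslist}). Conformal matter may be the simplest setting in which to test this proposal.

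\appendix

\section{Sporadic Frozen Lattices \label{app}}

For $\mathsf{F}_4$, call the nodes $a,b,c,d$, with labels $2,2,4,1$. The four vectors
\begin{equation}
d,\qquad b+c+d,\qquad a+b+c+d,\qquad a+2b+c+d
\end{equation}
are orthonormal, so $\Lambda=\Z^4$. Since $\det A=1$, the diagonal entries of $A^{-1}$ are the determinants obtained by deleting one node. They are $2,6,3,4$.

For $\mathsf{E}_6$, $\mathsf{E}_7$ and $\mathsf{E}_8$, the $\mathfrak{sp}$ nodes are orthonormal and split off $\Z^3$, $\Z^3$ and $\Z^4$, respectively. Project the $\mathfrak{so}$ nodes to the orthogonal complement. Let $a$, $b$ and $c$ be the images of the left, right and upper neighbors of the trivalent node, and let $d$ be the image of the fourth $\mathfrak{so}$ node when it is present. The non-zero pairings are
\begin{equation}
a\cdot a=b\cdot b=2,\qquad c\cdot c=3,\qquad a\cdot b=a\cdot c=b\cdot c=b\cdot d=-1,
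\end{equation}
together with $d\cdot d=3$ for $\mathsf{E}_7$ and $d\cdot d=2$ for $\mathsf{E}_8$.

The vector $e=a+b+c$ has norm one, is orthogonal to $a$ and $b$, and satisfies $e\cdot d=-1$. Its complement has the basis $a,b$ for $\mathsf{E}_6$, and $a,b,d+e$ in the other two cases. The resulting diagrams are the chains
\begin{equation}
\mathsf{E}_6:\ 2,2\qquad\qquad\mathsf{E}_7:\ 2,2,2\qquad\qquad\mathsf{E}_8:\ 2,2,1 .
\end{equation}
Hence $\Lambda$ is $\Z^4\oplus A_2$, $\Z^4\oplus A_3$ or $\Z^8$, and the groups in table \ref{tab:frozen} follow.

Finally, the pairing of $\mathsf{E}_8$ is $A_{ij}=\frac12\sqrt{n_in_j}\,C_{ij}$, where $C$ is the Cartan matrix of $E_8$. Thus $(A^{-1})^{ii}=2(C^{-1})^{ii}/n_i$. Reading from left to right, with the upper node last, the diagonal of $C^{-1}$ is $4,14,30,20,12,6,2,8$. The diagonal of $A^{-1}$ is therefore $8,7,60,10,24,3,4,4$.

\end{document}
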